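# Why does the hard pomeron obey Regge factorisation?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Fits to data have not decided whether the hard pomeron seen in $F_2$ also contributes to the $pp$ total cross section, nor whether its couplings factorise. We derive both properties for single-pomeron exchange from three assumptions: positivity, collinear factorisation with a jet veto, and an upper bound on the interaction between two partons. We assume neither a Regge pole nor the BFKL equation. If $F_2$ rises as a power, the leading singularity of every total cross section then diverges as a simple pole with residue $\beta_a\beta_b$, and no $\beta_a$ vanishes. The factorisation is exact and holds at all photon virtualities. We also bound the $pp$ residue from below using only $dF_2/d\log Q^2$. In lowest order the bound is 0.016 to 0.030 mb, depending on a transverse-momentum cut, compared with the fitted value of 0.0139 mb.

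&nbsp;

The proton structure function at small $x$ is well described by a soft pomeron together with a hard one [1]. The latter contributes $f_0(Q^2)x^{-\epsilon}$, and fits put $\epsilon$ between about 0.3 and 0.45. Write $X_{ab}s^\epsilon$ for its contribution to the total cross section of particles $a$ and $b$, with $s$ in GeV$^2$. Regge factorisation is the statement

$$X_{\gamma p}(Q_1^2)\,X_{\gamma p}(Q_2^2)=X_{pp}\,X_{\gamma\gamma}(Q_1^2,Q_2^2).\tag{1}$$

Donnachie and Landshoff [2] found that hadronic data allow $X_{pp}=0.0139$ mb, with $\epsilon=0.452$. The LEP data were then compatible with (1), but too uncertain to establish it. Later fits have not settled the matter. One that includes LHC data does not need a hard pomeron in $pp$ scattering [3], and one to the combined HERA data finds its contribution to photoproduction compatible with zero [4]. The classic argument from $t$-channel unitarity [5] does not settle it either. Cudell, Martynov and Soyez [6] showed that this argument allows the hard pomeron to be a simple pole in $\gamma p$, absent from $pp$, and a double pole in $\gamma\gamma$.

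We work instead in the $s$ channel. A long ladder occasionally contains a hard scattering, and QCD factorisation then makes the two sides of that scattering independent. We show that this fixes both the strength of the leading singularity and the form of its residue.

Throughout, $\sigma_{ab}$ denotes the single-exchange term, with multi-pomeron corrections omitted as they are in the fit of [2]. The labels $a,b$ run over any finite list of hadrons and real or virtual photons that includes the proton and one virtual photon. Define $\epsilon$ to be the abscissa of convergence of $\int^\infty ds\,s^{-N-1}\sigma_{\gamma^*p}(s)$ for that photon. From experiment we take only that $\epsilon>0$.

Our main result is that, under assumptions (A) to (C) below,

$$\lim_{N\downarrow\epsilon}\,(N-\epsilon)\int^\infty ds\,s^{-N-1}\sigma_{ab}(s)=X_{ab}=\beta_a\beta_b,\qquad 0<\beta_a<\infty,\tag{2}$$

for every pair $a,b$. This is the sense in which we use the words "simple pole". Since $\sigma_{ab}\ge0$, Karamata's theorem [7] makes (2) equivalent to

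$$\frac1{\log s}\int^s\frac{ds'}{s'}\,\frac{\sigma_{ab}(s')}{s'^{\,\epsilon}}\ \to\ \beta_a\beta_b\qquad(s\to\infty).\tag{3}$$

So (1) holds, $X_{pp}$ cannot vanish, and the alternative left open in [6] is excluded.

To state the assumptions we need some notation. Choose a scale $p_0$ much larger than all masses and virtualities, and for now measure dimensional quantities in units of it. By a *hard scattering* we mean the production of a balancing pair of jets with $p_T>p_0$ and rapidity separation $\Delta$ between $\Delta_0$ and $\Delta_0+1$. We shall let $p_0$ and $\Delta_0$ become large, with $\alpha_s(p_0)\Delta_0\to0$. Configurations in which the pairing of jets is ambiguous are of higher order in $\alpha_s$, and any infrared-safe convention may be used for them.

At large $\Delta$ the partons enter only through the combination [8]

$$\sigma_{ag}=xg+\tfrac49\sum_q x(q+\bar q),\tag{4}$$

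evaluated for particle $a$ at the scale $p_0$. The notation treats a hard probe as one more particle, labelled $g$. Likewise $\sigma_{gg}$ is the function that links two hard scatterings in the same ladder. We make no model for any of these functions.

Each function depends on a length $Y\ge0$. For two particles $Y=\log(s/p_0^2)$, and for $\sigma_{ag}$ it is $\log(1/x)$. Let the $j$th hard scattering from the $a$ end have total light-cone momenta $k_j^\pm$. The function $\sigma_{gg}$ between scatterings $j$ and $j+1$ has length $\log\big(p_0^2/k_j^-k_{j+1}^+\big)$. This is non-negative because $k_j^-k_{j+1}^+$ cannot exceed the virtuality of the linking partons.

The scattering itself is given the length $\ell_j=\log(k_j^+k_j^-/p_0^2)>\Delta_0$. These lengths add. An event with exactly $k$ hard scatterings has

$$Y=y_0+\ell_1+y_1+\dots+\ell_k+y_k,\tag{5}$$

where the $y_j$ are the lengths of the segments that contain none.

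Let $v_{ab}(Y)$ be the part of $\sigma_{ab}(Y)$ that comes from final states with no hard scattering. Define

$$Z_{ab}(N)=\int_0^\infty dY\,e^{-NY}\sigma_{ab}(Y),\qquad V_{ab}(N)=\int_0^\infty dY\,e^{-NY}v_{ab}(Y),\tag{6}$$

where either label may now be $g$. Both are symmetric in $a,b$. The corresponding moment of one hard scattering is

$$h(N)=\int_{p_0^2}^\infty dp_T^2\int_{\Delta_0}^{\Delta_0+1}d\Delta\ \frac{9\pi\alpha_s^2}{2p_T^4}\,e^{-N\ell},\qquad \ell=\log\frac{4p_T^2\cosh^2(\Delta/2)}{p_0^2}.\tag{7}$$

For $N>0$ it is smooth, with $h>0$ and $h'<0$. Also $V_{ag}>0$ for every particle $a$. This is because every particle contains partons at large $x$, where there is no room for a hard scattering.

Our three assumptions are as follows.

**(A) Positivity.** Each $\sigma_{ab}$ is a sum over final states with non-negative weights. It is locally integrable and grows no faster than some exponential of $Y$.

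This is the usual interpretation of one cut pomeron [9], with the parton distributions defined in a scheme in which they are number densities.

**(B) Collinear factorisation.** Single out one or two hard scatterings in an event. In moment space each contributes a factor $h$. Each remaining segment contributes $Z$ if it is unrestricted, and $V$ if hard scatterings in it are vetoed. Weighting by the length of one of these pieces replaces its factor by minus its derivative. For $\epsilon<N\le\epsilon+1$ the resulting product is correct to within a factor between $e^{-\xi}$ and $e^{\xi}$, where $\xi\to0$ as $p_0\to\infty$.

The corrections are of order $e^{-\Delta_0}$, $\alpha_s(p_0)\Delta_0$ and inverse powers of $p_0$. Small-$x$ corrections enter as $\alpha_s/N$, and so are small because $N>\epsilon>0$. For one scattering and no veto, (B) is ordinary QCD factorisation [10]. With a veto it is an assumption about single exchange. It would be spoilt by additional exchanges between spectators, which we have omitted.

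**(C) Bounded parton–parton interaction.** Let $n_a(y)=\delta(y)+\sigma_{ag}(y)$ count particle $a$ together with its partons. There are constants $K$ and $\eta<\epsilon$, which may depend on $p_0$, such that for every $y$ between 0 and $Y$

$$\sigma_{ab}(Y)\le K\int_0^y dy_a\int_0^{Y-y}dy_b\ n_a(y_a)\,n_b(y_b)\,e^{\eta(Y-y_a-y_b)}.\tag{8}$$

The same inequality holds with $v$ in place of $\sigma$ throughout.

Here $y$ labels a Lorentz frame. In that frame a single exchange couples one constituent of $a$ to one of $b$, as in the dipole picture [11]. We assume that confinement keeps the elementary cross section finite, and that it rises more slowly than the hard pomeron. It may, for example, rise like the soft pomeron. Partons with transverse momentum above $p_0$ are counted with their parents, and their contribution to $\eta$ is of order $\alpha_s(p_0)$. Note that (8) is only an inequality, and $K$ may be arbitrarily large.

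We first turn (B) and (C) into relations between the moments. Write $\approx$ for equality to within a factor $e^{\pm\xi}$. An event that contains hard scatterings has exactly one first scattering and exactly one last one. Hence

$$Z_{ab}-V_{ab}\approx V_{ag}\,h\,Z_{gb},\qquad Z_{ab}-V_{ab}\approx Z_{ag}\,h\,V_{gb}.\tag{9}$$

Next take $a=b=g$, weight each such event by $Y$, and use (5). With $Z=Z_{gg}$ and $V=V_{gg}$, each of the two end segments gives $-V'hZ$. The sum of the $\ell_j$ gives $-Zh'Z$. The sum of the inner segments gives $-ZhV'hZ$, since each is a vetoed segment between two scatterings. All these terms are non-negative, so

$$-Z'+V'\approx-2V'hZ+\big(-h'-h^2V'\big)Z^2.\tag{10}$$

Now integrate (8) over $y$. This gives a factor $Y$ on the left, and a factor $Y-y_a-y_b$ under the integral on the right. Multiply by $e^{-NY}$ and integrate over $Y<T$. Let $Z^T$ denote (6) cut off at $Y=T$, and fix $N_1$ with $\eta<N_1<\epsilon$. Then for $N\ge N_1$

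$$-\frac{dZ^T_{ab}}{dN}\le C\,(1+Z^T_{ag})(1+Z^T_{gb}),\qquad C=\frac{K}{(N_1-\eta)^2}.\tag{11}$$

The same inequality holds for $V$. The derivation of (2) now takes five steps.

*First, convergence of $Z_{gg}$ implies convergence of everything else.* Suppose $Z_{gg}(N)<\infty$ at some $N\ge N_1$. By (A) all the moments are finite at some larger $N_2$, and they decrease with $N$. Integrate (11) from $N$ to $N_2$ with $b=g$:

$$1+Z^T_{ag}(N)\le\big(1+Z_{ag}(N_2)\big)\exp\Big[C(N_2-N)\big(1+Z_{gg}(N)\big)\Big].\tag{12}$$

Letting $T\to\infty$ shows that $Z_{ag}(N)$ is finite. Then (11) for general $a,b$ shows that $Z'_{ab}(N)$ and $Z_{ab}(N)$ are finite. The same argument applies to $V$.

*Second, $Z_{gg}$ diverges as $N\downarrow\epsilon$.* Two applications of (9) give

$$Z_{\gamma^*p}\ge e^{-2\xi}\,V_{\gamma^*g}\,h\,Z_{gg}\,h\,V_{gp}.$$

The left side is finite for $N>\epsilon$, so $Z_{gg}$ is too. For $N_1\le N<\epsilon$, $Z_{gg}$ must be infinite, because otherwise the first step would make $Z_{\gamma^*p}$ finite there.

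With $a=b=g$, (11) says that the derivative of $(1+Z_{gg}^T)^{-1}$ is at most $C$. Integrate this from $N'<\epsilon$ to $N>\epsilon$, let $T\to\infty$, and then let $N'\to\epsilon$. The result is

$$1+Z_{gg}(N)\ge\frac1{C\,(N-\epsilon)}.\tag{13}$$

*Third, the vetoed functions remain finite at $N=\epsilon$.* For $N>\epsilon$, (9) gives $Z_{gg}\ge e^{-\xi}V_{gg}\,h\,Z_{gg}$. Just above $\epsilon$, $Z_{gg}$ is finite and nonzero, so we may cancel it. Monotone convergence then gives

$$V_{gg}(\epsilon)\le e^{\xi}/h(\epsilon).\tag{14}$$

By the first step, every $V_{ab}$ and $V'_{ab}$ is finite at $N=\epsilon$. They are continuous from the right there, again by monotone convergence. So we have not had to assume that events without jets rise more slowly than the total: this follows.

*Fourth, the divergence is that of a simple pole.* Divide (10) by $Z^2$ and let $N\downarrow\epsilon$. By (13) and the third step, the terms $V'/Z^2$ and $V'h/Z$ tend to zero. So all limit points of $d(1/Z)/dN$ lie within a factor $e^{\pm\xi}$ of

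$$\kappa=-h'(\epsilon)-h(\epsilon)^2\,V'_{gg}(\epsilon),\qquad0<\kappa<\infty.\tag{15}$$

Since $1/Z\to0$, integration shows that all limit points of $(N-\epsilon)Z_{gg}$ lie within a factor $e^{\pm\xi}$ of $1/\kappa$.

Apply the first relation in (9) to $Z_{ab}$, and the second to $Z_{gb}$. The finite terms drop out on multiplying by $N-\epsilon$. Hence all limit points of $(N-\epsilon)Z_{ab}$ lie within a factor $e^{\pm3\xi}$ of

$$c_a\,c_b,\qquad c_a=\frac{h(\epsilon)\,V_{ag}(\epsilon)}{\sqrt\kappa},\qquad0<c_a<\infty.\tag{16}$$

*Fifth, the errors can be removed.* For physical particles, $Z_{ab}$ differs from the integral in (2) only by a finite range of $s$ and by a power of $p_0$ common to all pairs. So the upper and lower limits of the expression in (2) are positive and finite, and their ratio is at most $e^{6\xi}$.

But those limits do not depend on $p_0$, while $\xi\to0$ as $p_0\to\infty$. They are therefore equal, and $X_{ab}$ exists. By (16),

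$$e^{-12\xi}\le\frac{X_{ab}^2}{X_{aa}X_{bb}}\le e^{12\xi}.\tag{17}$$

The ratio in the middle is again independent of $p_0$, so it equals 1. This gives (2), with $\beta_a=\sqrt{X_{aa}}$.

The scale $p_0$ has disappeared from the result. This is why a lowest-order expression for the hard scattering leads to a factorisation that receives no corrections in $\alpha_s$ or from higher twists.

We turn to the size of $X_{pp}$, the one quantity in (1) that HERA does not supply directly. The inclusive minijet cross section is not a lower bound on $\sigma_{pp}$, because it counts an event once for each jet pair [12]. We therefore use a variable that has one value per event.

Let $K_T$ be the modulus of the summed transverse momenta of all particles that move forwards in the centre-of-mass frame. It is infrared safe, and by (A)

$$\sigma_{pp}\ge\sigma_{pp}(K_T>p_0).\tag{18}$$

For large $p_0$ the right side is given by ordinary collinear factorisation. No veto is involved, and we do not need (C). We now return to GeV units.

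In lowest order, $K_T>p_0$ requires two jets with $p_T>p_0$ in opposite hemispheres. Let $\bar y$ be their mean rapidity and $\Delta>0$ their separation, which is now unrestricted. The hemisphere condition is $|\bar y|<\Delta/2$. Every subprocess contributes positively, and we keep only $gg\to gg$:

$$\frac{d\sigma}{d\bar y\,d\Delta\,dp_T^2}=x_1g(x_1)\,x_2g(x_2)\,\frac{9\pi\alpha_s^2}{2p_T^4}(1-w)^3,\qquad w=\frac1{4\cosh^2(\Delta/2)},\quad x_1x_2=\frac{p_T^2}{ws}.\tag{19}$$

Insert $xg\sim G(Q^2)x^{-\epsilon}$ with $Q^2=p_T^2$, and let $s\to\infty$:

$$X_{pp}\ge\frac{9\pi}2\,I\int_{p_0^2}^\infty dQ^2\,\frac{(\alpha_sG)^2}{(Q^2)^{2+\epsilon}},\qquad I=\int_0^\infty d\Delta\ \Delta\,w^\epsilon(1-w)^3.\tag{20}$$

The product $\alpha_sG$ is measured by the scaling violation of $F_2$. Taking the residue of the DGLAP equation at $N=\epsilon$, as in [13], gives

$$\dot f_0\equiv\frac{df_0}{d\log Q^2}=\frac{\alpha_s}{2\pi}\Big(P f_0+c\,G\sum_qe_q^2\Big),\qquad c=\frac{\epsilon^2+3\epsilon+4}{(1+\epsilon)(2+\epsilon)(3+\epsilon)}.\tag{21}$$

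Here $P=\int_0^1dz\,(z^\epsilon-1)P_{qq}(z)$ is negative. Dropping that term therefore underestimates $\alpha_sG$. So, for $\dot f_0\ge0$, in lowest order

$$X_{pp}\ge\frac{18\pi^3I}{\big(c\sum_qe_q^2\big)^2}\,J,\qquad J=\int_{p_0^2}^\infty dQ^2\,\frac{\dot f_0^{\,2}}{(Q^2)^{2+\epsilon}}.\tag{22}$$

Neither $\alpha_s$ nor the gluon distribution remains in (22). At large $p_0$, where lowest order is reliable, it confirms independently that $X_{pp}>0$.

To evaluate the bound we use the fit of [2]:

$$f_0=\frac{A_0\,(Q^2)^{1+\epsilon}}{(1+Q^2/Q_0^2)^{1+\epsilon/2}},\qquad A_0=0.00151,\quad Q_0^2=7.85,\quad\epsilon=0.452.\tag{23}$$

The substitution $u=Q^2/(Q^2+Q_0^2)$ gives $J$ in closed form:

$$J=A_0^2\,(Q_0^2)^{1+\epsilon}\left[(1+\epsilon)\,u^{1+\epsilon}(1-u)+\frac{(1+\epsilon/2)^2}{3+\epsilon}\,u^{3+\epsilon}\right]_{u(p_0^2)}^{1}.\tag{24}$$

For $I$ we need $M(r)=\int_0^\infty d\Delta\,\Delta\,w^r$. Expanding in $e^{-\Delta}$ gives a series, and integrating $\Delta\,d^2w^r/d\Delta^2$ by parts gives a recurrence:

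$$M(r)=\sum_{n\ge0}\frac{(-1)^n\,\Gamma(2r+n)}{n!\,\Gamma(2r)\,(n+r)^2}\quad(0<r<1),\qquad M(r+1)=\frac{r^2M(r)-4^{-r}}{2r(2r+1)}.\tag{25}$$

At $r=\epsilon,\ 1+\epsilon,\ 2+\epsilon,\ 3+\epsilon$ the values are 4.564, 0.2313, 0.0312 and 0.0053, so $I=3.96$. With $c=0.4524$ and four flavours, (22) becomes $X_{pp}\ge3.40\times10^3\,J$ mb.

Combining this with (1) and the fitted value $X_{\gamma p}=1.69\times10^{-4}$ mb [2] gives an upper bound for two real photons:

| $p_0^2$ (GeV$^2$) | $10^6J$ | $X_{pp}$ at least (mb) | $X_{\gamma\gamma}$ at most (nb) |
|---|---|---|---|
| 20 | 1.98 | 0.0067 | 4.2 |
| 10 | 4.60 | 0.016 | 1.8 |
| 5 | 8.79 | 0.030 | 0.95 |

We stop at 5 GeV$^2$, below which DGLAP evolution of $f_0$ fails [13]. The values in [2] are $X_{pp}=0.0139$ mb and, by factorisation, $X_{\gamma\gamma}=2.05$ nb. So in lowest order the events with $K_T>3.2$ GeV already exhaust the fitted $pp$ coupling.

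We have not calculated the higher-order and power corrections to the table. At these scales they could change the entries by a factor of two or more, and the parameters in (23) are also uncertain. We therefore do not claim to exclude the fitted value. The bound indicates that it lies at the low end of what QCD allows.

Our conclusion (2) has limits that should be kept in mind. Assumptions (B) and (C) are not theorems of QCD. We have established the pole behaviour along the real $N$ axis, but have not shown that the pole is isolated. Nor does the argument apply to the soft pomeron, which is not the leading singularity.

Most importantly, (2) concerns single exchange. With $X_{pp}=0.016$ mb the hard-pomeron term alone is more than 80 mb at 13 TeV, and the soft pomeron of [2] adds a further 86 mb. The measured total is about 110 mb [14]. If our lowest-order bound is a fair guide, multiple exchanges must be large at the LHC. A fit to LHC data that needs no explicit hard term [3] would then not show that its coupling vanishes.

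Several earlier analyses are related to this one. Lipatov [15] obtained Regge poles from the BFKL equation with a running coupling. Nikolaev, Speth and Zoller [16] used the factorisation of such poles to calculate $pp$, $\gamma p$ and $\gamma\gamma$ cross sections. Those results rest on the leading-logarithmic equation and a particular infrared regularisation, neither of which is needed for (2). Ciafaloni, Colferai and Salam [17] found that collinear factorisation survives at small $x$ in the running-coupling equation, which supports (B).

The picture of a chain of alternating soft exchanges and hard scatterings appears in [18], where a factorising pomeron is the input rather than the conclusion. Large multiple-exchange corrections were advocated by Cudell and collaborators [19]. Our mathematical tools are borrowed from statistical mechanics. The decomposition (9) is a renewal equation of the kind used for self-avoiding walks [20], and (11) is handled like the differential inequality of Aizenman and Newman for percolation [21].

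Finally, (2) includes the real photon. Under our assumptions $\beta_\gamma>0$ at $Q^2=0$, so the vanishing contribution to photoproduction that the fit of [4] permits cannot be exact.

&nbsp;
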